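# Viscous Relaxation and the Velocity of Bubble Walls in Singlet-Driven Phase Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether an electroweak bubble wall stays subsonic is decided by the pressure on it near the speed of sound. We compute this pressure from the nonlinear Boltzmann equation, at leading order in the transition strength $\alpha$. All species may leave equilibrium, and no ansatz is made for their distributions or for the wall profile. Viscosity moves the temperature drop of a deflagration out of the wall and into a broad layer behind it. A stationary wall then obeys $T_+=T_c$, whatever the collision rates. This gives the wall velocity in closed form. The wall is subsonic for $1-T_n/T_c<\sqrt{\alpha/2}$, and deflagrations or hybrids persist up to twice this supercooling. These thresholds are $3/2$ and $6/5$ times their local-equilibrium values. The velocity lies below the ballistic estimate, which is therefore not a general lower bound. We apply the result to the real singlet extension of the Standard Model.

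## 1 Introduction

A first-order electroweak phase transition can generate the baryon asymmetry and a background of gravitational waves. Both depend on the velocity $v_w$ of the bubble walls. Slow walls generally favor baryogenesis, although the sound speed $c_s$ is not a sharp cutoff [1].

Building on Refs. [2, 3], Kozaczuk [4] computed $v_w$ in the real singlet extension of the Standard Model (xSM). He found $v_w\gtrsim0.2$, and for one set of couplings no subsonic solution once $\phi_h/T_n$ exceeded 1–1.1. The solutions were lost because the linearized response of the light particles, treated as a perfect fluid, diverges as $1/(c_s^2-v_w^2)$.

Later work removed this divergence by expanding around a nonlinear fluid profile [5, 6], as in the package WallGo [7]. These calculations normally still treat the light species as a perfect fluid. Two approximations avoid collision integrals altogether. Local thermal equilibrium (LTE) [8] bounds $v_w$ from above, and a ballistic approximation has been argued to bound it from below [9]. Most recently, Ref. [10] interpolated the entropy production between these two limits.

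Our aim is to replace this bracket by the actual leading-order answer for weak transitions. Let $\mathcal L$ be the latent heat, $w$ the enthalpy density, and $T_c$ and $T_n$ the critical and nucleation temperatures. Define

$$\alpha=\frac{\mathcal L}{3w},\qquad \Delta=\frac{T_c-T_n}{T_c},\qquad \Theta=\sqrt{\alpha/2}.$$

For a radiation-dominated plasma with $\Delta$ of order $\Theta$, we will find

$$
\frac{v_w}{c_s}=\begin{cases}1-\dfrac{\Theta^2-\Delta^2}{\Delta}+O(\alpha), & \Delta<\Theta\quad\text{(subsonic deflagration)},\\[2mm] 1+2(\Delta-\Theta)+O(\alpha), & \Theta<\Delta<2\Theta\quad\text{(hybrid)}.\end{cases}\tag{1.1}
$$

For $\Delta>2\Theta$ neither type of solution exists at this order. The result holds at any fixed ratio of wall width to mean free path, under the assumptions of Sec. 3.3. It differs from both LTE and the ballistic approximation at order $\sqrt\alpha$, and does not lie between them.

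Several ingredients have precedents. Konstandin and No [11] showed that heating toward $T_c$ obstructs the wall. The condition $T_+=T_c$ has been proposed in the opposite regime of a large jump in degrees of freedom [12]. Eriksson and Laine [13] held the temperature and fluid velocity constant across the wall and found entropy production that survives at vanishing friction coefficient. Burgers equations with a heat source are standard in combustion theory [14], and their source-free version describes weak kinetic shocks [15]. To our knowledge, the matching condition for weak transitions, its error estimate, and Eq. (1.1) are new.

Section 2 introduces the model and Sec. 3 the equations and assumptions. Section 4 reduces the Boltzmann equation to one equation for the sound amplitude. We obtain the wall velocity in Sec. 5, apply it to the xSM in Sec. 6, and conclude in Sec. 7. An appendix evaluates the LTE and ballistic pressures at the same order.

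## 2 The Singlet-Extended Potential

Our derivation is model independent, but we illustrate it with the high-temperature potential of Ref. [4]. With no singlet cubic coupling and no mixing at $T=0$, it is

$$V_{\rm eff}=\tfrac12A_h\phi_h^2+\tfrac12A_s\phi_s^2+\tfrac14\lambda\phi_h^4+\tfrac14b_4\phi_s^4+\tfrac14a_2\phi_h^2\phi_s(\phi_s-2v_s).$$

Here $A_h=D_hT^2-\lambda v^2+a_2v_s^2/2$ and $A_s=D_sT^2-b_4v_s^2$, with

$$D_h=\tfrac1{48}(9g_2^2+3g_1^2+12y_t^2+24\lambda+2a_2),\qquad D_s=\tfrac1{12}(2a_2+3b_4).$$

The singlet mass is $m_s^2=2b_4v_s^2+a_2v^2/2$.

Let $\phi_c$ and $r\phi_c$ be the broken-phase values of $\phi_h$ and $\phi_s$ at $T_c$, and set $\Lambda=\lambda+a_2r^2+b_4r^4$. On the ray $\phi_s=r\phi_h$, degeneracy requires $V_{\rm eff}=\frac14\Lambda\phi_h^2(\phi_h-\phi_c)^2$. Together with stationarity in $r$, this gives

$$\phi_c=\frac{a_2v_sr}{\Lambda},\qquad A_h=\tfrac12(a_2r^2+2b_4r^4)\phi_c^2,\qquad A_sr^2=\tfrac12(\lambda-b_4r^4)\phi_c^2.\tag{2.1}$$

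The surface tension $\sigma$ is the minimum of $\int\sqrt{2V_{\rm eff}}\,|d\phi|$ over paths, so the ray bounds it from above. Thus

$$\mathcal L=(D_h+D_sr^2)\phi_c^2T_c^2,\qquad \sigma\le\frac{\phi_c^3}{6}\sqrt{\frac{(1+r^2)\Lambda}{2}}.\tag{2.2}$$

Even for $\phi_c\simeq T_c$, one finds that $\alpha$ is only a few times $10^{-3}$.

## 3 Preliminaries: Wall Equations, Fluid Variables, and Weak Transitions

### 3.1 Equations of Motion

We work in the frame of a planar stationary wall. The plasma flows from the symmetric phase at $z=-\infty$, labeled $+$, to the broken phase at $z=+\infty$, labeled $-$. Every species $a$, light or heavy, obeys

$$\frac{p_z}{E}\partial_zf_a-\frac{(m_a^2)'}{2E}\partial_{p_z}f_a=-C_a[f].\tag{3.1}$$

The masses depend on $z$ through the scalar fields, with any thermal contributions held fixed. Write $\int_a=g_a\int d^3p/(2\pi)^3$ and $N_a=\int_af_a/2E$. The fields satisfy

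$$-\phi_i''+\frac{\partial V_0}{\partial\phi_i}+\sum_a\frac{\partial m_a^2}{\partial\phi_i}N_a=0.$$

The equilibrium gas pressure $p(T,m^2)$ obeys $\partial p/\partial m_a^2=-N_a^{\rm eq}$, and $V_{\rm eff}=V_0-p$. Multiplying the field equations by $\phi_i'$ and integrating shows that the net pressure

$$\mathcal P=V_{\rm eff}(\phi_+,T_+)-V_{\rm eff}(\phi_-,T_+)-\sum_a\int dz\,(m_a^2)'\left[N_a-N_a^{\rm eq}(T_+,m^2(z))\right]\tag{3.2}$$

must vanish.

### 3.2 Fluid Variables

We define the local temperature $T(z)$ and flow velocity $u(z)$ by the Landau conditions. In the local rest frame,

$$f_a=n_a+(-n_a')\psi_a,$$

where $n_a(E)$ is the equilibrium distribution and $\psi$ carries no energy or momentum. The rest-frame inner product is $\langle F,G\rangle=\sum_a\int_a(-n_a')F_aG_a$.

Let $\pi$ be the contribution of $\psi$ to the longitudinal pressure, and let $\gamma=(1-u^2)^{-1/2}$. The energy and momentum fluxes of the gas are

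$$Q=(w+\pi)\gamma^2u,\qquad M=Qu+p+\pi.$$

Its energy density is therefore $e=Q/u-M$. Equation (3.1) implies exactly

$$Q'=0,\qquad M'=-\sum_a(m_a^2)'N_a.\tag{3.3}$$

Let $c$ be the sound speed of the symmetric phase at $T_c$, and define

$$\kappa=\frac{1-c^2}{c}+\frac{dc_s}{d\ln T},\qquad \Theta^2=\frac{c^3\mathcal L}{\kappa w},\qquad \theta(z)=\frac{T(z)-T_+}{T_+},\qquad y_+=\frac{c_s(T_+)-u_+}{\kappa}.$$

We assume $\kappa>0$. For radiation, $\kappa=2c$ and $\Theta^2=\alpha/2$, as in Sec. 1. In leading-order coefficients, $w$, $\kappa$ and $\gamma$ are evaluated in the *reference plasma*, meaning the symmetric phase at $T_c$ moving with velocity $c$.

### 3.3 Assumptions

Set $\delta=\sqrt\alpha\ll1$. We measure energies in units of $T_c$ and lengths in units of a fixed mean free path. The wall width in these units is $L$. The letter $K$, and the constants implied by $O(\cdot)$, may depend on the reference plasma and its collision rates, but not on $\delta$ or $L$.

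**(i) Weak transition.** The field-dependent part of $V_{\rm eff}$ is $\delta^2$ times a smooth function with nondegenerate minima. The masses satisfy

$$|(m_a^2)'|\le K\delta^2(\rho+\rho_1),\qquad \rho=\frac{e^{-|z|/L}}{2L},\qquad \rho_1\geq0,\quad\int\rho_1\,dz\le\delta.$$

The term $\rho_1$ allows the fields to drift as the temperature relaxes. The profile is otherwise arbitrary, and need not be monotonic.

**(ii) Small amplitude near the sound speed.** The quantities $|T-T_c|$, $|u-c|$ and $\|\psi\|$ are at most $K\delta$ everywhere. The plasma reaches equilibrium as $z\to\pm\infty$. It enters subsonically, $y_+>0$, as it does for deflagrations and hybrids.

**(iii) Regular collisions.** The plasma is charge symmetric. In the charge-even sector, collisions conserve only energy and momentum. The linearized collision operator $\hat C$ is symmetric, with a gap above these zero modes. We use the following consequences of a gap and of smooth dependence on $f$ and the masses:

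- The moments of $f$ used below differ from their local-equilibrium values by $O(\|\psi\|)$. The entropy flux differs by $O(\|\psi\|^2)$, since the Landau conditions remove its linear term.
- The local entropy production is at least $\|\psi\|^2/K$.
- The collision moment in Sec. 4.3, which vanishes at $\psi=0$, equals its linearization about the reference plasma up to $O(\delta\|\psi\|)$.

With finitely many momentum modes, these statements follow from Taylor's theorem. In the continuum we take them as regularity assumptions. No gradient expansion is made inside the wall.

The quantity we must control is the departure from the upstream state, averaged over the wall:

$$\mathcal A=\int dz\,(\rho+\rho_1)\left(|\theta|+\|\psi\|\right).$$

Assumption (ii) gives $\mathcal A=O(\delta)$, and this size is attained in LTE. We will show that in fact $\mathcal A=O(\delta^2)$ at fixed $L$.

## 4 Kinetic Theory Near the Speed of Sound

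### 4.1 Conservation Laws

Define the fraction $\tau(z)$ of the latent heat released by

$$\mathcal L\,\tau(z)=w(T_+,m_+^2)-w(T_+,m^2(z)).$$

By (i), $\tau(\infty)=1+O(\delta)$ and $|\tau(z)|\le K(\delta+\int_{-\infty}^z\rho)$.

Integrating Eq. (3.3) gives $M-M_+=p(T_+,m^2)-p_++O(\delta^3)$. Let $\bar e$ and $\bar p$ be the changes in $e$ and $p$ when the temperature goes from $T_+$ to $T$ at fixed masses $m_+$. Terms involving both a temperature change and a mass change are $O(\delta^3)$. The expressions for $M$ and $e$ therefore become

$$\bar p+\pi=-Q(u-u_+)+O(\delta^3),\qquad \bar e-\mathcal L\tau=Q\left(\frac1u-\frac1{u_+}\right)+O(\delta^3).$$

At first order, $\bar e=w\theta/c^2$ and $Q=wc/(1-c^2)$, so

$$u-u_+=-\frac{1-c^2}{c}\,\theta+O(\delta^2).\tag{4.1}$$

Eliminating $u$ at second order gives

$$\pi=\left(u_+^2-c_s^2(T_+)\right)\bar e-u_+^2\mathcal L\tau-\left(\frac{u_+^3}{Q}+\frac12\frac{dc_s^2}{de}\right)\bar e^{\,2}+O(\delta^3).$$

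The coefficient of $-\bar e^{\,2}$ is $c^3\kappa/w$ at leading order. Hence

$$\pi=-\frac{\kappa w}{c}\left(\theta^2+2y_+\theta+\Theta^2\tau\right)+O(\delta^3).\tag{4.2}$$

Far behind the wall, $\pi=0$. With $y_-=y_++\theta_-$, we obtain

$$y_+^2-y_-^2=\Theta^2+O(\delta^3).\tag{4.3}$$

In particular, $y_+\ge\delta/K$. Equation (4.1) also shows that $\kappa y_-=c_s(T_-)-u_-+O(\delta^2)$, so $y_-=0$ means a sonic outflow.

### 4.2 Entropy Production

At fixed $Q$, regard the equilibrium entropy flux $\Sigma=\gamma us$ as a function of $(u,M,m^2)$, through $e=Q/u-M$. Likewise regard $\pi=M-Qu-p(e,m^2)$ as a function of these variables. Using $T\,ds=de-\sum_aN_a^{\rm eq}dm_a^2$, we have the exact differential

$$T\,d\Sigma=-\gamma^3\pi\,du-\gamma u\Big(dM+\sum_aN_a^{\rm eq}dm_a^2\Big).$$

We integrate it from the upstream state to the state at $z$ in two stages.

First, hold $u=u_+$ while $M$ and $m^2$ follow their actual values. Along this path the temperature is $T_++O(\delta^2)$. By Eq. (3.3), $\Sigma$ changes by $O(\delta^4+\delta^2\mathcal A)$.

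Second, move $u$ to $u(z)$ at fixed $M$ and $m^2$. Initially $\pi=O(\delta^2)$, and $\partial\pi/\partial u=Q(c_s^2/u^2-1)=O(\delta)$. So $\pi$ remains $O(\delta^2)$. By Eq. (4.1), $\Sigma$ changes by $O(\delta^2|\theta|+\delta^4)$.

The full entropy flux is $\Sigma+O(\|\psi\|^2)$, and its derivative is at least $\|\psi\|^2/K$. Therefore

$$I(z)\equiv\int_{-\infty}^z\|\psi\|^2dz'\le K\left(\delta^4+\delta^2|\theta(z)|+\delta^2\mathcal A+\|\psi(z)\|^2\right).\tag{4.4}$$

Taking $z\to\infty$ gives

$$I(\infty)=O(\delta^3).\tag{4.5}$$

### 4.3 An Equation for the Sound Amplitude

In the rest frame of the reference plasma, define

$$W=\frac{p_z^2}{E}-c^2E,\qquad G=\hat C^{-1}W,\qquad \zeta=\langle W,G\rangle>0.$$

The function $W$ is orthogonal to $p_z$ by parity. It is orthogonal to $E$ because $\langle p_z,p_z\rangle=w$ and $\langle E,E\rangle=w/c^2$. Thus $G$ exists. The constant $\zeta$ is the longitudinal viscosity, equal to $4\eta/3$ plus the bulk viscosity.

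Now regard $G$ as a fixed function of the wall-frame momentum, and consider its flux

$$\Phi(z)=\sum_a\int_a\frac{p_z}{E}\,G_af_a.$$

The collision moment $\sum_a\int_aG_aC_a$ is Lorentz invariant. Its linearization is $\langle G,\hat C\psi\rangle=\langle W,\psi\rangle$, which is the linearization of $\pi$. Integrating the force term of Eq. (3.1) by parts, we find

$$\Phi'=-\pi+O\left(\delta\|\psi\|+\delta^2(\rho+\rho_1)\right).\tag{4.6}$$

We next relate $\Phi$ to the temperature. By Eq. (4.1), the local-equilibrium part of $f-f_+$ is, in the reference rest frame and to first order,

$$(-n')\,\theta\,(E-p_z/c).$$

In that frame, the wall-frame flux carries the weight $\gamma(p_z/E+c)$. The identity

$$\left(\frac{p_z}{E}+c\right)\left(E-\frac{p_z}{c}\right)=-\frac Wc$$

then shows that

$$b(z)\equiv-\frac{c}{\gamma\zeta}(\Phi-\Phi_+)=\theta+O(\delta^2+\|\psi\|).\tag{4.7}$$

Combining Eqs. (4.2), (4.6) and (4.7), we arrive at

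$$b'=-k\left(b^2+2y_+b+\Theta^2\tau\right)+\mathcal R,\qquad k=\frac{\kappa w}{\gamma\zeta},\tag{4.8}$$

with $b(-\infty)=0$ and

$$|\mathcal R|\le K\left(\delta^3+\delta\|\psi\|+\delta^2(\rho+\rho_1)\right).$$

This is an integrated Burgers equation with a heat source. It holds inside the wall even when the wall is thinner than a mean free path.

The bracket in Eq. (4.8) is $O(\delta^2)$. The amplitude therefore needs a distance of order $1/\delta$ to change by its full size, which is $O(\delta)$. We now use this to bound $\mathcal A$.

## 5 Determining the Wall Velocity

### 5.1 The Temperature at the Wall

As long as $|b|\le y_+$, Eq. (4.8) gives $|b|'\le-ky_+|b|+k\Theta^2|\tau|+|\mathcal R|$. Hence

$$|b(z)|\le\int_{-\infty}^zdz'\,e^{-ky_+(z-z')}\left(k\Theta^2|\tau|+|\mathcal R|\right).$$

Recall that $y_+\ge\delta/K$. The contributions to this integral are bounded as follows:

- The $\tau$ term is at most $K\delta^2(1+L+\max(z,0))$.
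- The $\delta^3$ and $\delta^2(\rho+\rho_1)$ terms each contribute $O(\delta^2)$.
- By the Cauchy–Schwarz inequality and Eq. (4.5), the $\delta\|\psi\|$ term is at most $K\delta\sqrt{I(\infty)/ky_+}=O(\delta^2)$.

Thus $|b|\le K\delta^2(1+L+\max(z,0))$ until the right side reaches $y_+$. Beyond that point the same bound follows from $b=O(\delta)$, after enlarging $K$. With $\omega(z)=1+L+|z|$, Eq. (4.7) gives, for all $z$,

$$|\theta|\le K\left(\delta^2\omega+\|\psi\|\right).\tag{5.1}$$

It remains to bound $\psi$ in the wall. Insert Eq. (5.1) into Eq. (4.4), and use $\delta^2\|\psi\|\le\delta^4+\|\psi\|^2$ and $I'=\|\psi\|^2$. For some constant $K_1$,

$$I\le K_1I'+K\left(\delta^4\omega+\delta^2\mathcal A\right).$$

Multiply by $e^{-z/K_1}$ and integrate from $z$ to $\infty$. Since $I$ is bounded, this yields

$$I(z)\le K\left(\delta^4\omega(z)+\delta^2\mathcal A\right).$$

Because $|\rho'|=\rho/L$, an integration by parts gives

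$$\int\rho\|\psi\|^2\le\frac1L\int\rho I\le\frac KL\left(\delta^4(1+L)+\delta^2\mathcal A\right).$$

The $\rho_1$ part of $\mathcal A$ is $O(\delta^2)$ by (i) and (ii). Using Eq. (5.1) and Cauchy–Schwarz for the rest,

$$\mathcal A\le K\delta^2(1+L)+K\sqrt{\frac{\delta^4(1+L)+\delta^2\mathcal A}{L}}.$$

Finally, $K\sqrt{\delta^2\mathcal A/L}\le\mathcal A/2+K^2\delta^2/2L$. We conclude that

$$\mathcal A\le K\delta^2\left(L+L^{-1}\right).\tag{5.2}$$

### 5.2 The Matching Condition

By (i), the potential difference in Eq. (3.2) is $\mathcal L(T_c-T_+)/T_c+O(\delta^4)$. The integral in that equation is $O(\delta^2\mathcal A)$. Therefore

$$\mathcal P=\mathcal L\,\frac{T_c-T_+}{T_c}+O\left(\alpha^2(L+L^{-1})\right).\tag{5.3}$$

At fixed $T_+$, the pressure has no pole at the sound speed. Setting $\mathcal P=0$ gives our central result.

> **Every stationary deflagration or hybrid wall satisfying (i)–(iii) obeys**
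> $$T_+=T_c\left[1+O\left(\alpha(L+L^{-1})\right)\right].\tag{5.4}$$

The temperature jump across the whole structure is of order $\sqrt\alpha$. Equation (5.4) is therefore informative whenever $\sqrt\alpha\ll L\ll1/\sqrt\alpha$. It replaces the LTE condition $\gamma_+T_+=\gamma_-T_-$ as the third matching relation.

The viscosity has dropped out. It only sets the length $1/(k\Theta)$ of the layer behind the wall in which the temperature falls to $T_-$. LTE corresponds to sending this length to zero before taking the transition to be weak.

### 5.3 Deflagrations and Hybrids

We must still relate $T_+$ to $T_n$. Let $U(\xi)$ be the self-similar fluid velocity in the frame of the bubble center. Between the wall and the shock, $U$ is monotonic and [16]

$$d\ln T=\frac{\xi-U}{(1-\xi U)(1-U^2)}\,dU.$$

The coefficient is $c+O(\delta)$ throughout this region, and a weak shock obeys the same relation. For spherical as well as planar bubbles, it follows that

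$$\theta_n\equiv\frac{T_+-T_n}{T_c}=cU_++O(\delta^2).$$

Velocity addition gives $u_+=v_w-(1-c^2)U_++O(\delta^2)$. The definition of $y_+$ then becomes

$$v_w=c_s(T_n)+\kappa(\theta_n-y_+)+O(\delta^2).$$

For a subsonic deflagration, $u_-=v_w$, so Eq. (4.1) gives $\theta_-=-\theta_n$. Equation (4.3) then fixes $y_\pm=(\Theta^2\pm\theta_n^2)/2\theta_n$. The condition $y_-\ge0$ requires $\theta_n\le\Theta$.

For a hybrid, $y_-=0$ and $y_+=\Theta$. This branch ends at the Jouguet velocity $v_J$. Since Eq. (4.3) holds for either sign of $y_+$, we obtain $v_J$ by setting $\theta_n=0$ and $y_+=-\Theta$. This gives $v_J=c_s(T_n)+\kappa\Theta$.

With $x=\theta_n/\Theta$, the two branches are

$$v_w=c_s(T_n)+\kappa\Theta\times\begin{cases}\tfrac12(x-1/x),&x\le1,\\ x-1,&1\le x<2.\end{cases}\tag{5.5}$$

Equation (5.4) sets $x=\Delta/\Theta$. For $\kappa=2c$, this is Eq. (1.1).

We used the scalar field equations only to set $\mathcal P=0$. For a prescribed profile, $\mathcal P=\mathcal L(\Delta-x\Theta)$ at leading order. This decreases with $v_w$, and has exactly one zero if $\Delta<2\Theta$ and none if $\Delta>2\Theta$. As is customary, we identify this zero with the existence of a solution. We have not proved an existence theorem for Eq. (3.1).

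Walls with $c-v_w\gg\delta$ fall outside (ii). Their temperature jumps are only $O(\delta^2/(c-v_w))\ll\delta$. Provided the disturbance inside them is of the same order, they have $\mathcal P\simeq\mathcal L\Delta>0$ and cannot be stationary when $\Delta$ is of order $\delta$.

### 5.4 Comparison with Earlier Approximations

Equation (5.5) is purely hydrodynamic, so it also holds in the LTE and ballistic approximations. Only the relation between $\Delta$ and $x$ changes. Appendix A gives the following results for relativistic particles.

| | $\Delta/\Theta$ for $x\le1$ | $\Delta/\Theta$ for $1\le x<2$ | Subsonic if $\Delta/\Theta$ is below | Deflagration or hybrid if $\Delta/\Theta$ is below |
|---|---|---|---|---|
| Ballistic | $x/2$ | $x-1/2$ | $1/2$ | $3/2$ |
| LTE | $x/2+x^3/6$ | $x-1/3$ | $2/3$ | $5/3$ |
| Boltzmann equation | $x$ | $x$ | $1$ | $2$ |

Wherever all three solutions exist, sufficiently weak transitions satisfy

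$$v_w<v_w^{\rm LTE}<v_w^{\rm ball}.$$

For example, if $\Theta<\Delta<3\Theta/2$, then

$$v_w=v_w^{\rm LTE}-\tfrac13(v_J-c_s)=v_w^{\rm ball}-\tfrac12(v_J-c_s).$$

The LTE upper bound holds but is not saturated. The ballistic lower bound fails, for every regular collision operator.

The failure has a simple origin. The ballistic prescription assigns the temperature $T_-$ to particles that reach the wall from behind. These particles last scattered about one mean free path from the wall, where the temperature is still close to $T_+$. Lowering all collision rates together does not help, since it stretches the mean free path and the viscous layer by the same factor.

## 6 Wall Velocities in the xSM

### 6.1 A Criterion at the Critical Temperature

For small supercooling, the bounce action takes the thin-wall form $S_3=16\pi\sigma^3/(3\mathcal L^2\Delta^2)$ [17]. We impose $S_3/T=140$ and use $w=(2\pi^2/45)g_*T^4$ with $g_*=107.75$. In terms of $\hat\sigma=\sigma T_c/\mathcal L$,

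$$\frac{\Delta^2}{\Theta^2}=\frac{32\pi}{140}\,\frac{w}{T_c^4}\,\hat\sigma^3=\left(\frac{\hat\sigma}{0.309}\right)^3.\tag{6.1}$$

At leading order the wall is subsonic for $\hat\sigma<0.31$, and is a hybrid for $0.31<\hat\sigma<0.49$. The corresponding LTE thresholds are $0.24$ and $0.43$. The criterion involves only equilibrium quantities at $T_c$.

### 6.2 Results

Set 1 of Ref. [4] has $m_s=170$ GeV and $a_2=0.9$. We take $\lambda=0.129$ and $D_h=0.44$. The entries below are hand evaluations of Eqs. (2.1), (2.2), (5.5) and (6.1). We use the upper bound on $\sigma$, which can only raise the velocities.

| $v_s$ [GeV] | $r$ | $T_c$ [GeV] | $\phi_c/T_c$ | $\alpha$ | $\hat\sigma$ | $\Delta/\Theta$ | $v_w$ | $v_w^{\rm LTE}$ |
|---|---|---|---|---|---|---|---|---|
| 100 | 0.673 | 116 | 0.94 | 0.0032 | 0.192 | 0.49 | 0.54 | 0.57 |
| 130 | 0.833 | 112 | 1.12 | 0.0049 | 0.275 | 0.84 | 0.57 | 0.59 |

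The second point has $\phi_h/T>1.1$ already at $T_c$. It lies beyond the strength at which Ref. [4] lost its subsonic solutions. With the same bound on $\sigma$, LTE gives a supersonic wall there. The leading-order Boltzmann result is subsonic.

The required separation of scales is present in the Standard Model plasma. With $\eta\simeq400\,T^3$ [18] and $\Theta\simeq0.045$, the viscous length is $1/(k\Theta)\simeq270/T$. The wall widths found in Ref. [4] are about $5/T$.

These velocities should not be read as precision predictions. The usual friction from top quarks, gauge bosons and singlets belongs to the $O(\alpha^2)$ remainder in Eq. (5.3). Its coefficient is large because few species carry the mass change, and it can compete with or exceed the leading term at these couplings. The slowly relaxing right-handed leptons also enlarge the constants in our estimates. A precise calculation should include both the usual friction and the viscosity of the light species.

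## 7 Summary and Conclusions

We have determined the velocity of near-sonic bubble walls at leading order in a weak transition, directly from the nonlinear Boltzmann equation. Our main findings are:

- The third matching condition for deflagrations and hybrids is $T_+=T_c$. It is independent of the collision operator and the wall profile, with the error given in Eq. (5.4).
- The wall velocity is given by Eq. (1.1). Subsonic solutions extend to $\Delta=\sqrt{\alpha/2}$ and hybrids to $\Delta=\sqrt{2\alpha}$.
- LTE misses a leading-order part of the pressure, and the ballistic approximation is not a general lower bound on $v_w$.
- In the xSM, the leading-order solution remains subsonic beyond the strength at which the linearized perfect-fluid treatment loses it.

These results are asymptotic in $\alpha$ and rest on the assumptions of Sec. 3.3. We have not treated detonations, or the question of whether an accelerating bubble settles into the stationary state [19]. A natural next step is to add the viscous stress of the light species to existing numerical solvers. Equation (5.4) provides a limit against which such calculations can be tested.

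## A Comparing with the LTE and Ballistic Pressures

Since $\mathcal L\tau'=\sum_a(m_a^2)'\,T\partial_TN_a^{\rm eq}$, Eq. (3.2) in local equilibrium becomes, at leading order,

$$\mathcal P=\mathcal L\left(\Delta-\theta_n-\int\theta\,d\tau\right).$$

Setting $\pi=0$ in Eq. (4.2) gives $\theta=\sqrt{y_+^2-\Theta^2\tau}-y_+$. With Eq. (4.3),

$$-\int_0^1\theta\,d\tau=\frac{(y_+-y_-)(y_++2y_-)}{3(y_++y_-)}.\tag{A.1}$$

This equals $\Theta(x/2-x^3/6)$ for deflagrations and $\Theta/3$ for hybrids, which gives the LTE row in Sec. 5.4.

In the ballistic prescription of Ref. [9], particles arriving from each side have the equilibrium distribution of that side. At first order in the mass change $\Delta m_a^2$, each mode exerts the pressure $\Delta m_a^2f_a/2E$. In the fluid frame, the modes arriving from behind have $p_z/E<-c$. Their distribution differs from the upstream one by $(-n')\theta_-(E-p_z/c)$.

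The wall therefore responds to a fraction of the temperature jump $\theta_-$. For relativistic particles and $c=1/\sqrt3$, this fraction is

$$\frac12\int_{-1}^{-c}\left(1-\frac\mu c\right)d\mu=\frac12\left(1-c+\frac{1-c^2}{2c}\right)=\frac12.$$

Thus $\mathcal P=\mathcal L(\Delta-\theta_n-\theta_-/2)$. Using $\theta_-=-x\Theta$ for deflagrations and $\theta_-=-\Theta$ for hybrids gives the ballistic row.

As a check on our result, we compute the entropy produced in the viscous layer. There $\tau=1$ and $\pi=\gamma\zeta\theta'/c$. Writing $y=y_++\theta$ and using Eq. (4.2),

$$\Delta S=\int\frac{\pi^2}{\zeta T}\,dz=\frac{\gamma\kappa w}{c^2T}\int_{y_-}^{y_+}(y^2-y_-^2)\,dy=\frac{\gamma\kappa w}{3c^2T}(y_+-y_-)^2(y_++2y_-).$$

This is exactly $\gamma c\mathcal L/T$ times Eq. (A.1). The pressure missing from LTE therefore accounts for the heat dissipated behind the wall. This entropy is of order $\alpha^{3/2}$. It arises from the gradients of $T$ and $u$, which Ref. [10] neglects in its near-equilibrium formula for weak transitions.
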